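# Scalar parabolic PDEs, pseudo-Anosov braids and entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u_t=u_{xx}+f(t,x,u,u_x)$ be dissipative and periodic in $t$ and $x$. A finite set of periodic solutions is braided both in space and in time, and the two braids commute. We prove that if this braiding is pseudo-Anosov, then the PDE contains the whole of Thurston's model. A compact set of entire solutions is semiconjugate to the model, and all but finitely many periodic orbits of the model are realized by periodic solutions.

Conversely, braids account for all chaos on the circle. The topological entropy of the period map is the supremum of the logarithmic dilatations, per unit time, of the pseudo-Anosov braids of subharmonic solutions whose spatial braid is a power of the full twist. No nondegeneracy is assumed.

## 1. Introduction

This paper concerns the bounded entire solutions of

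$$u_t=u_{xx}+f(t,x,u,u_x),\tag{1}$$

where $u$ is scalar and $f$ is periodic in both $t$ and $x$.

For $f$ independent of $t$, Ghrist and Vandervorst [GV], building on [GVV], showed that a braid of known stationary solutions forces further stationary or time-periodic solutions. They expected a similar theory for braids of time-periodic solutions. On the circle, an autonomous equation has no temporal chaos to detect [FMP, CZZ]. Chaos does occur once $f$ depends on both $t$ and $x$: Sandstede and Fiedler [SF] embedded every time-periodic planar vector field in some equation of type (1).

Two questions therefore decide how far the braid method reaches. Can finitely many periodic solutions force chaos, whatever the nonlinearity? Is all chaos forced in this way? We answer both affirmatively and obtain the exact value of the entropy.

### 1.1. Assumptions

We assume throughout:

**(f1)** $f=f(t,x,u,p)$ is $C^\infty$ and has period 1 in $t$ and in $x$.

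**(f2)** $|f|\le C(1+|p|^\gamma)$ for some $0<\gamma<2$, uniformly for $u$ in compact sets.

**(f3)** There is $R_0>0$ such that $uf(t,x,u,0)<0$ for $|u|\ge R_0$.

Let $\mathcal E$ be the set of solutions on $\mathbb R^2$ with $u$ and $u_x$ bounded. It is compact in $C^\infty_{\rm loc}$ (Appendix A), and $\mathbb Z^2$ acts on it by $gu=u(\cdot+g)$.

The solutions with period 1 in $x$ form the global attractor $\mathcal A\subset\mathcal E$ of Eqn. (1) on $S^1=\mathbb R/\mathbb Z$. Translation by $(1,0)$ is the period map $P$. We write $h(f)$ for the topological entropy of $P$ on $\mathcal A$.

### 1.2. Braiding in space and time

The *jet* of $u$ is the map $ju=(u,u_x):\mathbb R^2\to\mathbb R^2$. A *skeleton* is a finite set $\mathbf v\subset\mathcal E$ that is invariant under a finite-index subgroup $\Gamma\subset\mathbb Z^2$. Its elements, called *strands*, are periodic in both variables. By the comparison principle their jets never meet (Lemma 5).

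For $g\in\Gamma$, the points $jv(sg)$, with $v\in\mathbf v$ and $0\le s\le1$, therefore trace a braid $\beta(g)$. The map $\beta$ is a homomorphism. Each $\beta(g)$ determines a mapping class of $S^2=\mathbb R^2\cup\{\infty\}$ with *marked points* $jv(0)$ and $\infty$.

We call $\mathbf v$ *pseudo-Anosov* if some $\beta(g)$ is. In that case all the $\beta(g)$ preserve the same pair of foliations. Their Thurston representatives form an action $g\mapsto\Phi^g$ of $\Gamma$ on $S^2$, which we call the *model*. Its image is virtually infinite cyclic, and each $\Phi^g$ is pseudo-Anosov or of finite order [FLP, GW].

A point of $S^2$ is *exceptional* if it is marked, is a singularity of the foliations, or is fixed by some $\Phi^g\ne\mathrm{id}$ of finite order. There are finitely many exceptional points.

### 1.3. Main results

#### 1.3.1. Forcing

**Theorem 1.** *Let $\mathbf v$ be a pseudo-Anosov skeleton of Eqn. (1), with model $\Phi$. There are a compact $\Gamma$-invariant set $X\subset\mathcal E$ and a continuous surjection $\pi:X\to S^2$ such that:*

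(i) *$\pi(gu)=\Phi^g\pi(u)$ for all $g\in\Gamma$ and $u\in X$;*

(ii) *every non-exceptional point $y$ with finite orbit is the image of a solution $u_y\in X$ with exactly the same stabilizer in $\Gamma$;*

(iii) *if $\Phi^g=\mathrm{id}$, then $gu=u$ for all $u\in X$.*

The solution $u_y$ is braided with $\mathbf v$ exactly as $y$ is in the model (Definition 8).

**Remark 2.** The kernel of $\Phi$ is generated by one vector $(t_0,x_0)$, and all forced solutions satisfy $u(t+t_0,x+x_0)=u(t,x)$. If $t_0=0$, we obtain temporal chaos on a circle. If $x_0=0$, we obtain time-periodic solutions that are chaotic in space. Otherwise we obtain chaotic pulsating waves whose speed is determined by the braids.

#### 1.3.2. Entropy

A skeleton is *flat of period $n$* if $\Gamma=n\mathbb Z\times\mathbb Z$, its strands lie in $\mathcal A$, and the spatial braid $\beta(0,1)$ is a power of the full twist. If it is also pseudo-Anosov, we write $\lambda(\mathbf v)$ for the dilatation of the temporal braid $\beta(n,0)$.

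**Theorem 3.** *With the convention $\sup\emptyset=0$,*

$$h(f)=\sup\Big\{\tfrac1n\log\lambda(\mathbf v):\ n\ge1,\ \mathbf v\text{ a flat pseudo-Anosov skeleton of period }n\Big\}.\tag{2}$$

*The supremum is unchanged if all strands are required to be hyperbolic periodic solutions.*

**Corollary 4.** *Eqn. (1) has positive entropy if and only if it has a flat pseudo-Anosov skeleton. Moreover, if $f_i$ and $f$ satisfy (f1)–(f3) and $f_i\to f$ uniformly on compact sets, then $\liminf h(f_i)\ge h(f)$.*

For example, a single flat subharmonic of period three with braid $\sigma_1\sigma_2^{-1}$ forces $h(f)\ge\log\frac{3+\sqrt5}2$. In §4 we also show that flatness cannot be omitted from Eqn. (2), and that a braid forces no more entropy here than it does for diffeomorphisms of the disc.

For surface maps, Theorem 1 is the theory of Thurston and Handel [FLP, Ha, Bo]. The analogue of Eqn. (2) for surface diffeomorphisms is due to Alves and Meiwes [AM], building on [Ka, FH]. Those results apply to Eqn. (1) when an invariant plane of solutions is known in advance, as in the examples of [SF] or for the stationary solutions of an autonomous equation. No such plane is given in general. Limit sets are known to embed in the plane [FMP, Te], but an embedding of known solutions does not produce new ones. To our knowledge, neither a forcing theorem of this kind nor an entropy formula was available for Eqn. (1).

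To prove Theorem 1 we approximate Eqn. (1) by Cauchy–Riemann equations on a torus, for which the skeleton can be deformed freely. The use of Cauchy–Riemann equations for braids comes from [BGVW], and degree theory in relative braid classes from [MV]. The passage to the parabolic limit resembles that of [SW], and the final shadowing argument is Handel's.

To prove Theorem 3 we show that every ergodic measure of positive entropy is hyperbolic, so that the horseshoe theorem of Lian and Young [LY] applies. We then place strands at the corners of Markov rectangles, an idea taken from [FH, AM, Me].

## 2. Braids

The difference of two solutions of Eqn. (1) solves a linear equation

$$w_t=w_{xx}+b(t,x)w_x+c(t,x)w.\tag{3}$$

In all our uses, $b$ and $c$ are smooth and bounded with all their derivatives. A *multiple zero* of $w$ is a zero of $jw$. If $w$ is periodic in $x$, then $Z(w(t))$ denotes the number of zeros of $w(t,\cdot)$ in one period.

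**Lemma 5.** *Let $w\not\equiv0$ solve Eqn. (3) and be bounded on bounded time intervals.*

(a) *If $w$ is periodic in $x$, then $Z(w(t))$ is finite and nonincreasing, and it drops at each multiple zero.*

(b) *If $w$ is a $C^1_{\rm loc}$ limit of functions without multiple zeros, then $w$ has none.*

(c) *Let $u\ne u'$ in $\mathcal E$ have a common period in $x$, and let the pair be forward recurrent under $P\times P$. Then $u'-u$ has no multiple zeros. In particular this holds for two strands of a skeleton.*

*Proof.* Part (a) is Angenent's theorem [An]. By the same paper, a multiple zero lies inside a rectangle with the following properties: $w\neq0$ on the two sides $x=\text{const}$, the zeros on the other two sides are simple, and there are more of them on the earlier side. These properties pass to $C^1$-close functions. By the implicit function theorem, such functions also have a multiple zero. This proves (b).

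In (c), a multiple zero would give $t_1<t_2$ with $Z(w(t_1))>Z(w(t_2))$ and with only simple zeros at time $t_1$, where $w=u'-u$. By recurrence the value $Z(w(t_1))$ occurs at arbitrarily late times, contradicting (a). ∎

The next lemma makes Theorem 1 applicable to reducible braids, after passing to a smaller lattice $\Gamma$.

**Lemma 6.** *Suppose every strand of $\mathbf v$ is $\Gamma$-periodic and $\beta(g)$ has a pseudo-Anosov component of dilatation $\lambda$. Then for some subset of $\mathbf v$ the braid $\beta(g)$ is pseudo-Anosov with dilatation $\lambda$.*

*Proof.* The braid is pure, so it preserves each canonical reducing curve. The component is a sphere with holes and punctures, one of which corresponds to $\infty$. Keep one strand for each of the others. Forgetting the remaining strands collapses the holes to punctures and leaves the given pseudo-Anosov class. ∎

## 3. Braid invariants

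Fix a pseudo-Anosov skeleton $\mathbf v$. The invariant foliations define a singular flat metric on $S^2$ in which every $\Phi^g$ is affine. Let $\Sigma$ be the complement of the marked points, and let $(\hat\Sigma,d)$ be the metric completion of its universal cover. The completion adds a uniformly discrete set of cone points of infinite angle, lying over the marked points.

The space $\hat\Sigma$ is CAT(0). Its geodesics are chains of straight segments that meet at angles at least $\pi$, so affine maps send geodesics to geodesics. Let $\tilde\phi$ be a lift of some $\Phi^g$ of dilatation $\lambda>1$. One of the two components of each segment is multiplied by $\lambda^n$ under $\tilde\phi^n$, and the other under $\tilde\phi^{-n}$. Hence

$$d(\tilde\phi^na,\tilde\phi^nb)+d(\tilde\phi^{-n}a,\tilde\phi^{-n}b)\ge\lambda^nd(a,b)\qquad(a,b\in\hat\Sigma,\ n\ge0).\tag{4}$$

In particular $\tilde\phi$ has at most one fixed point in $\hat\Sigma$.

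**Lemma 7.** *There is a continuous family $\Psi_q$, $q\in\mathbb R^2$, of homeomorphisms of the jet plane such that*

$$\Psi_0=\mathrm{id},\qquad\Psi_q(jv(0))=jv(q)\ \ (v\in\mathbf v),\qquad\Psi_{q+g}=\Psi_q\Phi^g\ \ (g\in\Gamma).\tag{5}$$

*Proof.* Take a basis $g_1,g_2$ of $\Gamma$ and the parallelogram it spans. On the edge $[0,g_i]$ choose an isotopy from $\mathrm{id}$ to $\Phi^{g_i}$ that follows the strands. Define $\Psi$ on the other two edges by Eqn. (5). The definitions agree at $g_1+g_2$ because $\Phi^{g_1}$ and $\Phi^{g_2}$ commute.

Isotopy extension gives another family that follows the strands on the whole parallelogram. On the boundary, the two families differ by a loop of homeomorphisms of $S^2$ fixing the marked points. Such a loop is contractible [Hm]. So $\Psi$ extends over the parallelogram, and then over the plane by Eqn. (5). ∎

Each $y\in\Sigma$ gives a *model strand* $\sigma_y(q)=\Psi_q(y)$, which satisfies $\sigma_y(\cdot+g)=\sigma_{\Phi^gy}$.

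**Definition 8.** Let $y$ be non-exceptional with finite orbit and stabilizer $\Lambda$. Consider the continuous $\Lambda$-periodic maps $z:\mathbb R^2\to\mathbb R^2$ with $z(q)\ne jv(q)$ for all $q$ and all $v\in\mathbf v$. The *relative braid class* $\mathcal C_y$ is the path component of $\sigma_y$ in this space.

Since $y$ is not exceptional, $\Phi(\Lambda)$ has no torsion. So $\Lambda$ has a basis $e_1,e_2$ with $\Phi^{e_1}=\mathrm{id}$ and $\Phi^{e_2}$ pseudo-Anosov. The next lemma replaces the hypotheses of properness and boundedness in [GV].

**Lemma 9.** *There is $\delta>0$ such that no $z\in\mathcal C_y$ stays within $\delta$ of the jet of one strand, and no $z\in\mathcal C_y$ satisfies $\min|z|\ge1/\delta$.*

*Proof.* Put $\phi=\Phi^{e_2}$. The path $\gamma(s)=\Psi_{se_2}^{-1}z(se_2)$, $0\le s\le1$, lies in $\Sigma$ and satisfies $\phi\gamma(1)=\gamma(0)$. It is homotopic through such paths to the constant path $y$. Hence there are lifts with $\tilde\phi\tilde y=\tilde y$ and $\tilde\phi\tilde\gamma(1)=\tilde\gamma(0)$.

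If $z$ stays near one strand or near $\infty$, then $\tilde\gamma$ stays near a point $\tilde c\in\hat\Sigma$ over a marked point. Then $\tilde\phi\tilde c$ is close to $\tilde c$, and therefore equal to it. So $\tilde\phi$ has two fixed points, contradicting Eqn. (4). ∎

## 4. Examples

**Example 10 (period three).** Let $\mathbf v=\{v,Pv,P^2v\}$ be flat of period 1, with temporal braid $\sigma_1\sigma_2^{-1}$. The model is the quotient by $\pm1$ of the toral automorphism $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Thus $\lambda=(3+\sqrt5)/2$, and only the four marked points are exceptional. The $n$-th iterate has

$$\tfrac12\big(|\det(A^n-I)|+|\det(A^n+I)|\big)=\lambda^n+\lambda^{-n}$$

fixed points, one of which is $\infty$. Hence $h(f)\ge\log\lambda$. For every $n$, Eqn. (1) has at least $\lambda^n+\lambda^{-n}-1$ solutions on $S^1$ that are $n$-periodic in time.

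**Example 11 (flatness is needed).** Take 1-periodic functions $v^\alpha$ whose jets form a pseudo-Anosov braid. Since the jets are disjoint, there is a dissipative $f=f_0(x-t,u,u_x)$ for which all the $v^\alpha(x-t)$ solve Eqn. (1). The temporal braid $\beta(1,0)=\beta(0,1)^{-1}$ is pseudo-Anosov. But the equation is autonomous in a moving frame, so $h(f)=0$. Here Theorem 1 produces chaotic waves on the line, and no entropy on the circle.

Finally we sharpen the construction of [SF] so that it creates no additional entropy.

**Proposition 12.** *Let $Y(t,\cdot)$ be a smooth 1-periodic vector field with compact support in the open unit disc, and let $\psi$ be its time-one map. There is an $f$ satisfying (f1)–(f3) such that $h(f)=h_{\rm top}(\psi)$ and every finite invariant set of $\psi$ in the disc gives a flat skeleton with the same braid.*

*Proof.* Choose a smooth $\varphi$ with $\varphi(u)=u$ for $|u|\le1$ and $u\varphi(u)<0$ for $|u|\ge2$. For a large integer $k$ put $\xi=2\pi k$ and

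$$f=\xi^2\varphi(u)+f_1,\qquad f_1=\mathrm{Re}\big[e^{-i\xi x}\,Y\big(t,e^{i\xi x}(u+iu_x/\xi)\big)\big].$$

For $|b|\le1$, the function $u=\mathrm{Re}(e^{-i\xi x}b(t))$ solves Eqn. (1) exactly when $\dot b=Y(t,b)$. This gives an invariant disc on which $P$ is conjugate to $\psi$, and it gives the skeleta. By the variational principle, it remains to show that a recurrent $u\in\mathcal A$ outside this disc is stationary.

Apply Lemma 5(c) to $u$ and the stationary solutions with $|b|=1$. It shows that $|u+iu_x/\xi|$ never equals 1. If this quantity exceeds 1, then $u$ solves the gradient equation $u_t=u_{xx}+\xi^2\varphi(u)$, and so is stationary.

Otherwise write $u=u_0+w$, where $u_0$ consists of the Fourier modes $\pm k$. Since $f_1$ evaluated on $u_0$ contains only these modes,

$$\|w_t-w_{xx}-\xi^2w\|_{L^2}\le C\|w\|_*,\qquad\|w\|_*=\|w\|_{L^2}+\xi^{-1}\|w_x\|_{L^2},$$

with $C$ independent of $k$. Moreover

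$$\int_{\mathbb R}\sup_{|n|\ne k}(1+|n|/k)\,e^{-4\pi^2|n^2-k^2||s|}\,ds\le C/k.$$

Variation of constants for bounded solutions gives $\sup_t\|w\|_*\le(C/k)\sup_t\|w\|_*$. For large $k$ it follows that $w=0$, so $u$ lies in the disc. ∎

## 5. Proofs: Forcing periodic solutions

By Appendix A we may assume from now on that $F=f+u$ has compact support in $(u,p)$. Fix $y,\Lambda,e_1,e_2$ as in §3. Use coordinates $q=re_1+se_2$ on the torus $T=\mathbb R^2/\Lambda$.

### 5.1. Cauchy–Riemann equations

**Proposition 13.** *Identify the jet plane with $\mathbb C$ by any real-linear isomorphism. Let $\tau\in\mathbb C\setminus\mathbb R$, and let $G:T\times\mathbb C\to\mathbb C$ be smooth with bounded derivative in $z$. If the jets of the strands solve*

$$z_s+\tau z_r=G(q,z),\tag{6}$$

*then Eqn. (6) has a solution in $\mathcal C_y$.*

*Proof. Step 1: a degree.* We use the following fact.

(∗) If $w\in W^{1,4}$ is a complex function on a torus and $|w_s+\tau w_r|\le C|w|$, then either $w\equiv0$ or $w$ has no zeros.

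Indeed, by the similarity principle [HZ, Appendix A.6], the zeros of a nonzero $w$ are isolated and have nonzero indices of one sign. On a torus these indices sum to zero.

Consider a smooth path of equations (6) with parameter $\theta\in[0,1]$ and with $\partial_zG$ uniformly bounded. Suppose the skeleton is deformed along with it, through disjoint solutions permuted by $\Lambda$. These solutions need not be jets. By isotopy extension, $\mathcal C_y$ continues to a class $\mathcal C_\theta$, and Lemma 9 holds uniformly in $\theta$. We claim that the set of pairs $(\theta,z)$ with $z$ a solution in $\mathcal C_\theta$ is compact in $[0,1]\times W^{1,4}(T)$.

Take a sequence of such pairs. If $\|z_i\|_\infty\to\infty$, elliptic estimates give a subsequence along which $z_i/\|z_i\|_\infty$ converges uniformly to some $w\ne0$ satisfying the inequality in (∗). Then $\min|z_i|\to\infty$, contradicting Lemma 9. So the $z_i$ are bounded, and a subsequence converges in $W^{1,4}$ to a solution $z$. By Lemma 9, $z$ is not a strand. By (∗), applied on a finite cover of $T$, it is disjoint from every strand. Hence $z$ lies in the limiting class, and the claim follows.

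The maps $z\mapsto z_s+\tau z_r-G(q,z)$ are smooth Fredholm maps $W^{1,4}\to L^4$ of index zero. By the claim, their mod 2 degree on $\mathcal C_\theta$ is defined and independent of $\theta$ [Sm]. We show that it equals 1.

*Step 2: deformation.* Since $\Phi^{e_1}=\mathrm{id}$, the family $\Psi_{re_1}$, $0\le r\le1$, is a loop in $\mathrm{Homeo}^+(\mathbb C)\simeq SO(2)$. So it is homotopic to the loop of multiplication by $e^{2\pi ikr}$ for some $k$. Replace $z$ by $e^{-2\pi ikr}z$, which preserves the form of Eqn. (6).

The skeleton together with $\sigma_y$ now defines a map from $T$ to a configuration space of the plane, and this map is trivial on $e_1\in\pi_1(T)$. Configuration spaces of the plane are aspherical. Hence the map is homotopic to the $r$-independent map given by its values at $r=0$. We take the homotopy to be smooth on the skeleton, with strands $z^\alpha_\theta$. These strands solve Eqn. (6) with

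$$G_\theta(q,z)=\sum_\alpha\chi\big(z-z^\alpha_\theta(q)\big)\,(\partial_s+\tau\partial_r)z^\alpha_\theta(q),$$

where $\chi$ is a bump function with small support and $\chi(0)=1$.

For a fixed skeleton, the admissible nonlinearities form a convex set. We may therefore join $G$ to $G_0$. We may also join $G_1$ to any compactly supported 1-periodic vector field $Y(s,z)$ that has the final strands as trajectories. We choose $Y$ so that its 1-periodic orbits in the final class are nondegenerate. A small perturbation achieves this, because these orbits stay away from the strands and from $\infty$.

Finally, since the strands no longer depend on $r$, we may deform $\tau$ to $M\tau$ with $2\pi M|\mathrm{Im}\,\tau|>\|\partial_zY\|_\infty$.

*Step 3: counting.* Let $z$ solve $z_s+M\tau z_r=Y(s,z)$. The function $w=z_r$ has mean zero in $r$. By Fourier series,

$$2\pi M|\mathrm{Im}\,\tau|\,\|w\|_{L^2}\le\|w_s+M\tau w_r\|_{L^2}\le\|\partial_zY\|_\infty\|w\|_{L^2}.$$

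So $z_r=0$. The same estimate shows that elements of the kernel of the linearization at $z$ are independent of $r$. Hence all solutions in the class are nondegenerate. The degree is the parity of the number of 1-periodic orbits of $Y$ in the class.

The time-one map of $Y$ is isotopic to $\Phi^{e_2}$ relative to the marked points. The orbits just counted form the Nielsen fixed point class that corresponds to $y$. By Lemma 9 this class stays away from the marked points during the isotopy, so its index is constant. For $\Phi^{e_2}$ the class is the single point $y$, by Eqn. (4). Since $y$ is a regular point, its index is $\pm1$. Thus the degree is 1. ∎

### 5.2. Convergence to a parabolic solution

**Proposition 14.** *Eqn. (1) has a $\Lambda$-periodic solution $u_y$ with $ju_y\in\mathcal C_y$.*

*Proof.* Choose a smooth $\Lambda$-periodic function $a(q,u,p)$, compactly supported in $(u,p)$, with $a(q,jv(q))=v_{xt}(q)$ for all $v\in\mathbf v$. For $0<\epsilon\le\frac12$ consider the system

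$$u_x-p+\epsilon p_t=\epsilon\,a(q,u,p),\qquad u_t-p_x+u=F(q,u,p).\tag{7}$$

The jets of the strands solve it. For $z=u+i\sqrt\epsilon\,p$ it reads

$$(\partial_x-i\sqrt\epsilon\,\partial_t)z=p+\epsilon a+i\sqrt\epsilon\,(u-F),$$

which has the form of Eqn. (6) after division by a constant. Proposition 13 gives a smooth solution $U_\epsilon=(u,p)\in\mathcal C_y$.

On the Fourier mode $e^{i(\omega t+\xi x)}$, the left side of Eqn. (7) acts by the matrix

$$\begin{pmatrix}i\xi&-1+i\epsilon\omega\\1+i\omega&-i\xi\end{pmatrix},\qquad\det=1+\xi^2+\epsilon\omega^2+i(1-\epsilon)\omega.$$

Put $\rho=1+|\xi|+|\omega|^{1/2}$. Then $|\det|\ge c(\rho^2+\epsilon\omega^2)$. Since the first right-hand side carries a factor $\epsilon$, the Fourier coefficients satisfy

$$|\hat U_\epsilon|\le C\,\frac{1+|\xi|+\epsilon|\omega|}{\rho^2+\epsilon\omega^2}\,(|\hat a|+|\hat F|)\le\frac C\rho\,(|\hat a|+|\hat F|).$$

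Here $a$ and $F$ are evaluated along $U_\epsilon$, and $C$ does not depend on $\epsilon$. In particular $\|U_\epsilon\|_{L^2}\le C$.

Now differentiate Eqn. (7) with $\partial=\partial_t$ or $\partial_x$. The same estimate gives

$$\|\rho\,\widehat{\partial U_\epsilon}\|_{\ell^2}\le C(1+\|\partial U_\epsilon\|_{L^2}).$$

The modes with $\rho\ge2C$ can be absorbed on the left. The remaining finitely many modes are controlled by $\|U_\epsilon\|_{L^2}$. Hence $U_\epsilon$ is bounded in $H^{3/2}(T)$, which embeds compactly in $C^0(T)$.

Along a sequence $\epsilon\to0$ we obtain a uniform limit $(u,p)$ with $p=u_x$ and $u_t-u_{xx}+u=F$. By parabolic regularity, $u$ is a smooth solution of Eqn. (1). By Lemma 9 it is not a strand. By Lemma 5(c) its jet is disjoint from the jets of all strands. So $ju\in\mathcal C_y$. ∎

### 5.3. Proof of Theorem 1

Choose $u_y$ for one point $y$ of each finite non-exceptional orbit, and put $u_{\Phi^gy}=gu_y$. Then $ju_y\in\mathcal C_y$ for every non-exceptional $y$ with finite orbit. These points are dense in $S^2$.

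Let $\mathcal R$ be the closure of the set of pairs $(u_y,y)$ in $\mathcal E\times S^2$. It is compact and invariant, and it projects onto $S^2$. It suffices to show that $\mathcal R$ is a graph over its projection $X\subset\mathcal E$. Indeed, the resulting map $\pi$ is then continuous, and (i)–(iii) follow from the construction.

Fix $g$ such that $\phi=\Phi^g$ has dilatation $\lambda\ge3$, and fix a lift $\tilde\phi$. For $u\in\mathcal E$ put $\gamma_u(s)=\Psi_{sg}^{-1}ju(sg)$. Then $\gamma_{gu}(s)=\phi\gamma_u(s+1)$.

Since $\mathcal E$ is compact, the paths $\gamma_u|_{[0,1]}$ are equicontinuous. A small ball in $S^2$ lifts to sets of small diameter in $\hat\Sigma$, even when it is centered at a marked point. Hence there is $K$ such that every lift of $\gamma_u|_{[0,1]}$ has diameter at most $K$, whenever this path lies in $\Sigma$.

Take $u=u_y$. Choose any lift $\tilde\gamma_u$, and let $\tilde y$ be the lift of $y$ determined by a homotopy from $ju$ to $\sigma_y$ in $\mathcal C_y$. Put

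$$a_n=\tilde\phi^n\tilde\gamma_u(n),\qquad D_n=d(a_n,\tilde\phi^n\tilde y).$$

The path $\tilde\phi^n\tilde\gamma_u(n+\cdot)$ lifts $\gamma_{(ng)u}$. So $d(a_n,\tilde\phi^{-1}a_{n+1})\le K$ and $d(\tilde\phi a_n,a_{n+1})\le\lambda K$.

The homotopy joins $a_n$ to $\tilde\phi^n\tilde y$ by a path whose projection depends periodically on $n$. Hence $D=\sup D_n$ is finite. By Eqn. (4),

$$\lambda D_n\le D_{n+1}+D_{n-1}+(\lambda+1)K.$$

Thus $(\lambda-2)D\le(\lambda+1)K$, and for every $y$,

$$d(\tilde\phi^n\tilde\gamma_{u_y}(n),\tilde\phi^n\tilde y)\le4K\qquad(n\in\mathbb Z).\tag{8}$$

Now let $(u_{y_i},y_i)\to(u,y)$ and $(u_{y_i'},y_i')\to(u,y')$, and fix $N$. By Lemma 5(b) there are two cases.

- The jet of $u$ is disjoint from those of all strands. Then we choose lifts of the two sequences of paths that converge on $[-N,N]$ to the same lift of $\gamma_u$.
- The solution $u$ is a strand. Then $\gamma_u$ is a constant marked point, and we choose lifts that converge on $[-N,N]$ to the same point of $\hat\Sigma$ above it.

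In both cases Eqn. (8) gives $\limsup_id(\tilde\phi^{\pm N}\tilde y_i,\tilde\phi^{\pm N}\tilde y_i')\le8K$. By Eqn. (4), the distance from $y$ to $y'$ is at most $16K\lambda^{-N}$. Since $N$ is arbitrary, $y=y'$. ∎

## 6. Proofs: Detecting entropy

In this section all functions have period 1 in $x$, and $\|\cdot\|$ is the norm of $L^2(S^1)$. For $u,u'\in\mathcal A$, let $L_{u,u'}$ denote Eqn. (3) with $b$ and $c$ the averages of $f_p$ and $f_u$ along the segment from $ju$ to $ju'$. Then $u'-u$ solves $L_{u,u'}$, and $L_{u,u}$ is the linearization along $u$. The following form of the Floquet theory of [CLM] is proved in Appendix B.

**Proposition 15.** *There are constants $N$, $\kappa$, $C$ and $\nu>0$ with the following properties. Call an entire solution $w$ of $L_{u,u'}$* tame *if $\|w(t)\|=O(e^{\kappa|t|})$ as $t\to-\infty$.*

(a) *Tame solutions satisfy $\|w(t)\|\le Ce^{\kappa|t-s|}\|w(s)\|$. Those with $\|w(0)\|=1$ form a compact set in $C^\infty_{\rm loc}$.*

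(b) *The space $W(u)$ of tame solutions of $L_{u,u}$ splits continuously as $E_0(u)\oplus\dots\oplus E_N(u)$. Here $E_k(u)\setminus\{0\}$ consists of the elements of $W(u)$ that have exactly $2k$ zeros, all simple, at every time. No other constant zero number occurs in $W(u)$. Moreover $\dim E_0=1$ and $\dim E_k=2$ for $k\ge1$.*

(c) *If $w\in E_k(u)$ and $w'\in E_l(u)$ have norm 1 at time 0 and $k<l$, then $\|w'(n)\|\le Ce^{-\nu n}\|w(n)\|$ for $n\in\mathbb N$.*

Differences of elements of $\mathcal A$ are tame. So $|u'-u|:=\|u'(0)-u(0)\|$ is a metric on $\mathcal A$ for which $P$ and $P^{-1}$ are Lipschitz.

Let $K\subset\mathcal A$ be compact and invariant under a power of $P$. Call $K$ *transverse* if $u'-u$ has no multiple zeros whenever $u\ne u'$ lie in $K$. The *type* of such a pair is $\frac12Z(u'-u)$. It is independent of time and locally constant off the diagonal. By Proposition 15(a) and Lemma 5(b), a transverse set has two properties:

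**(T1)** There is $c_0>0$ with $|j(u'-u)(t,x)|\ge c_0\|u'(t)-u(t)\|$ for all $t$, $x$ and $u,u'\in K$. In particular $u\mapsto ju(0,0)$ is a bi-Lipschitz embedding of $K$ in the plane.

**(T2)** If $u_i,u_i'\to u$ are pairs of type $k$, then every $C^\infty_{\rm loc}$ limit of $(u_i'-u_i)/|u_i'-u_i|$ lies in $E_k(u)$. All sufficiently close pairs have type at most $N$.

### 6.1. Hyperbolicity

**Lemma 16.** *An ergodic $P$-invariant measure $\mu$ on $\mathcal A$ with $h_\mu>0$ has no zero Lyapunov exponent.*

*Proof.* Let $K=\operatorname{supp}\mu$. Recurrent pairs are dense in $K\times K$, so $K$ is transverse by Lemma 5(b) and (c). Since $\mu$ has no atoms, $K$ has no isolated points.

Let $\theta_k^\pm$ be the top exponent of $P^{\pm1}$ on $E_k$. The exponents of $P$ on $E_k$ are then $\theta_k^+\ge-\theta_k^-$. By Proposition 15(c),

$$\theta_l^+<-\theta_k^-\qquad(k<l).\tag{9}$$

We first bound the growth of differences. Given $\eta>0$, there are $\delta>0$ and, for almost every $u$, a constant $C(u)\ge1$ with the following property. If $u'\in K$ has type $k$ relative to $u$, and $|P^{\pm i}u'-P^{\pm i}u|<\delta$ for $0\le i<l$, then

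$$|P^{\pm l}u'-P^{\pm l}u|\le C(u)\,e^{l(\theta_k^\pm+\eta)}|u'-u|.\tag{10}$$

To see this, put $a_n(u)=\log\|DP^{\pm n}|_{E_k(u)}\|$ and choose $n$ with $\int a_n\,d\mu<n(\theta^\pm_k+\eta/2)$. By (T2) there is $\delta$ such that $P^{\pm n}$ stretches every $\delta$-close pair of type $k$ by a factor at most $e^{a_n(u)+n\eta/2}$. By the ergodic theorem, for almost every $u$ there is $0\le r<n$ such that the averages of $a_n$ along the $P^{\pm n}$-orbit of $P^{\pm r}u$ have limit at most $\int a_n\,d\mu$. Multiply the stretch factors along this orbit, and use the Lipschitz bound for the fewer than $2n$ remaining steps. This gives Eqn. (10).

Suppose $\theta_k^\pm<0$ for one of the two signs, and take $\eta<|\theta_k^\pm|$. Let $U$ be the set of $u'\in K$ of type $k$ relative to $u$ with $0<|u'-u|<\delta/C(u)$. It is open in $K$. By Eqn. (10), $\operatorname{diam}P^{\pm l}U\to0$. If $U$ were nonempty, it would have positive measure, and $\mu$ would have an atom. So type $k$ does not occur near $u$.

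Some type does occur arbitrarily near $u$. Hence there is $k$ with $\theta_k^+\ge0$ and $\theta_k^-\ge0$. By Eqn. (9) this $k$ is unique, and the exponents on all the other $E_l$ are nonzero. For almost every $u$, all other points of $K$ near $u$ have type $k$.

Suppose now that $\theta_k^\pm=0$ for one sign. Choose a set $K_0$ of measure greater than $\frac12$ on which $C(u)\le C$ and on which all points within distance $1/C$ have type $k$. For small $\delta'$, Eqn. (10) shows that the $(l,\delta')$-Bowen ball of $P^{\pm1}$ at $u\in K_0$ contains the ball in $K$ of radius $\delta'e^{-l\eta}/C$. By (T1), $O(e^{2l\eta})$ such balls cover $K_0$. Katok's entropy formula [Ka, Theorem 1.1] gives $h_\mu\le2\eta$. Since $\eta$ is arbitrary, this is a contradiction.

Thus no exponent on $W(u)$ vanishes. An Oseledets vector with exponent zero would extend to an entire solution of $L_{u,u}$ with subexponential growth in both time directions. That solution would lie in $W(u)$, which is impossible. ∎

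### 6.2. Horseshoes in the jet plane

**Theorem 17** (Lian and Young [LY]). *Let $P$ be an injective $C^2$ map of a separable Hilbert space, whose derivative is compact and injective along a compact invariant set. Let $\mu$ be an ergodic measure on that set with no zero exponent, and let $0<h'<h_\mu$. Then there are $n$ and $M$ with $\frac1n\log M>h'$, and a compact uniformly hyperbolic $P^n$-invariant set $\Omega$, such that $P^n|_\Omega$ is conjugate to the two-sided full shift on $M$ symbols.*

The period map on $H^2(S^1)$ satisfies the hypotheses on $P$ (Appendix A). Let $\Omega\subset\mathcal A$ be a set given by this theorem.

**Lemma 18.** *The set $\Omega$ is transverse, and all its pairs have the same type $k\ge1$. There is a compactly supported $n$-periodic $C^1$ vector field $Y(t,z)$ on the plane that has the curves $t\mapsto ju(t,0)$, $u\in\Omega$, as trajectories. For its time-$n$ map $\psi$, the set $\Omega'=\{ju(0,0):u\in\Omega\}$ is hyperbolic of saddle type.*

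*Proof.* Periodic pairs are dense in $\Omega\times\Omega$, so $\Omega$ is transverse. The product shift has a dense orbit off the diagonal, so the type is a constant $k$.

Unstable vectors extend to solutions that decay in backward time, and hence they lie in $W(u)$. So $W(u)$ is the sum of the subspaces of backward decaying and of forward decaying solutions. The projections onto the $E_l$ are bounded and commute with the dynamics, so they preserve both subspaces. Thus $E_k$ splits into an unstable and a stable part, and by transitivity their dimensions are constant.

If one part were zero, then by (T2) some positive or negative power of $P^n$ would halve all small distances in $\Omega$. This is impossible for the full shift. So $k\ge1$ and both parts are lines.

Consider the closed set $\{(t,ju(t,0)):u\in\Omega\}\subset(\mathbb R/n\mathbb Z)\times\mathbb R^2$. On it we prescribe the value $Y=\partial_tju$. We prescribe as differential of $Y$ the linear map

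$$(1,\partial_tju)\mapsto\partial_t^2ju,\qquad(0,jw)\mapsto\partial_tjw\quad(w\in E_k(u)),$$

with everything evaluated at $(t,0)$. This is well defined and continuous, because $w\mapsto jw(t,0)$ is an isomorphism $E_k(u)\to\mathbb R^2$.

To verify Whitney's condition, pass from $(t,ju(t,0))$ to a nearby point $(t',ju'(t',0))$ in two steps. First follow $u$ from time $t$ to time $t'$. The remainder in this step is $O(|t'-t|^2)$. Then pass from $u$ to $u'$ at time $t'$. By (T1) and (T2), the remainder in this step is $o(|j(u'-u)(t',0)|)$, uniformly.

Whitney's extension theorem therefore gives $Y$. By construction, its variational equation along $ju(t,0)$ is solved by the curves $jw(t,0)$ with $w\in E_k(u)$. Hence $D\psi$ on $\Omega'$ is conjugate to $DP^n$ on $E_k$. ∎

**Lemma 19.** *Each $u_0\in\Omega$ has a neighborhood in $\Omega$ in which every finite set has spatial braid equal to a power of the full twist.*

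*Proof.* Work at time 0, and let $\Pi$ be the $L^2$-orthogonal projection onto $E_k(u_0)$. By (T2), each difference $w$ of two points near $u_0$ satisfies $\sup_x|j(w-\Pi w)|\le\frac12c_0\|w\|$. By (T1), the functions

$$(1-\theta)(u-u_0)+\theta\,\Pi(u-u_0),\qquad0\le\theta\le1,$$

have pairwise disjoint jets as $u$ ranges over the finite set. At $\theta=0$ they form the original braid, since subtracting $u_0$ does not change it. At $\theta=1$ their jets move by a loop of invertible linear maps, which gives a power of the full twist. ∎

### 6.3. A braid that carries the horseshoe

By a *horseshoe with $m$ strips* for a planar diffeomorphism $S$ we mean the usual Conley–Moser configuration. A square contains disjoint vertical strips $V_1,\dots,V_m$, whose images $H_i=S(V_i)$ are disjoint horizontal strips. Vertical sides are mapped to vertical sides. The sets $V_i\cap S^{-1}V_j$ are vertical strips, and the sets $S(V_i\cap H_j)$ are horizontal strips. Each vertical strip crosses each horizontal strip once. Each bi-infinite itinerary belongs to exactly one point.

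**Lemma 20.** *Let $S$ preserve orientation and have a horseshoe with $m\ge6$ strips. The horseshoe contains a finite set of fixed points of $S^3$ relative to which $S^3$ has a pseudo-Anosov component of dilatation at least $(m-4)^3$.*

*Proof.* Let $V_L$ and $V_R$ be the leftmost and rightmost vertical strips. Let $H_U$ and $H_D$ be the highest and lowest horizontal strips. Call a symbol *inner* if it is none of $L,R,U,D$. Mark the orbits with periodic itinerary $\overline{a\,i\,c}$, where $a\in\{U,D\}$, $i$ is inner and $c\in\{L,R\}$.

For inner $i$, the strip $V_i$ contains exactly four marked points, one in each of the sets $H_a\cap V_i\cap S^{-1}V_c$. Join them by two horizontal sides running in the sets $V_i\cap H_a$ and by two vertical sides running along the strips $V_i\cap S^{-1}V_c$. This gives a quadrilateral $A_i\subset V_i$ whose only marked points are its corners. Put $B_i=S(A_i)\subset H_i$.

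The horizontal sides of $A_i$ lie in $H_U\cup H_D$, so they miss every $B_j$. The vertical sides of $B_j$ lie in $V_L\cup V_R$, so they miss every $A_i$. Choosing the sides to run monotonically along their strips, we arrange that each vertical side of $A_i$ crosses each horizontal side of $B_j$ once. Thus $A_i$ and $B_j$ meet like the two bars of a plus sign.

Give the complement of the marked points a complete hyperbolic metric of finite area, and pass to the universal cover. A lifted quadrilateral has four distinct ideal corners. Its *ends* are the two closed arcs of the circle at infinity cut off by its horizontal sides. Write $\tilde A\prec\tilde B$ if the two ends of $\tilde A$ lie in the interiors of the two ends of $\tilde B$, one in each. This relation is transitive and is preserved by a lift $\tilde S$ of $S$.

Let $\tilde B$ be a lift of some $B_j$. For each inner $i$, one lift $\tilde A_i$ crosses it. The horizontal sides of $\tilde A_i$ lie beyond those of $\tilde B$, so $\tilde A_i\prec\tilde B$. The $\tilde A_i$ are disjoint, have different corners and all meet $\tilde B$, so their ends are pairwise disjoint.

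Since $\tilde S\tilde A_i$ is a lift of $B_i$, the construction can be repeated. After $l$ steps we have at least $(m-4)^l$ lifts of the quadrilaterals $S^{1-l}A_i$. They all precede $\tilde B$ and have pairwise disjoint ends. The endpoints of each of their vertical sides separate the endpoints of a horizontal side of $\tilde B$.

Let $\alpha$ be a horizontal side of $B_j$, and let $\alpha_i$ be a vertical side of $A_i$. The geometric intersection numbers then satisfy

$$\sum_i\iota(\alpha,S^{1-l}\alpha_i)\ge(m-4)^l.$$

By the Nielsen–Thurston classification [FLP], the exponential growth rate of intersection numbers under a mapping class is at most the largest dilatation of its pseudo-Anosov components, and is at most 1 if there are none. Apply this to $S^3$. ∎

### 6.4. Proofs of Theorem 3 and Corollary 4

Let $\mathbf v$ be a flat pseudo-Anosov skeleton of period $n$. Then $\Phi^{(0,1)}=\mathrm{id}$, so $X\subset\mathcal A$ by Theorem 1(iii). The map $\Phi^{(n,0)}$ has entropy $\log\lambda(\mathbf v)$ and is a factor of $P^n|_X$. Hence $h(f)\ge\frac1n\log\lambda(\mathbf v)$.

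Conversely, let $0<h'<h(f)$. By the variational principle, there is an ergodic measure with entropy greater than $h'$. Lemma 16 and Theorem 17 give $\Omega$, $n$ and $M$. Lemma 18 gives $\psi$ and $\Omega'$.

Fix $u_0\in\Omega$. Take a small parallelogram $Q$ centered at $ju_0(0,0)$, with sides in the stable and unstable directions. By (T1) we can make $Q$ so small that Lemma 19 applies to all $u\in\Omega$ with $ju(0,0)\in Q$.

Fix a much smaller cylinder set of $\Omega'$ around the center of $Q$. For large $l$ it contains $m\ge cM^l$ fixed points of $S=\psi^l$, with $c>0$ independent of $l$. By the standard graph transform construction [KH], the components of $Q\cap S^{-1}Q$ through these points are the vertical strips of a horseshoe. They are distinct by expansivity. Each orbit of this horseshoe shadows a concatenation of the corresponding words of the shift. By uniqueness of shadowing, it lies in $\Omega'$.

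Lemma 20 now gives a finite subset of $\Omega$ consisting of hyperbolic solutions of period $3nl$. It is a flat skeleton by Lemma 19. The flow of $Y$ follows its strands, so its temporal braid represents $S^3$. By Lemma 6 it contains a pseudo-Anosov skeleton $\mathbf v$, again flat, with

$$\frac{\log\lambda(\mathbf v)}{3nl}\ge\frac{\log(cM^l-4)}{nl}.$$

The right side exceeds $h'$ for large $l$. This proves Theorem 3 and the first assertion of Corollary 4.

For the second assertion, take a flat pseudo-Anosov skeleton with hyperbolic strands. Consider the map

$$u\mapsto u-(\partial_t-\partial_x^2+1)^{-1}(f+u)$$

on the space of doubly periodic functions with $u$ and $u_x$ continuous. It is a compact perturbation of the identity, and each strand is a nondegenerate zero. By the Leray–Schauder degree, each strand persists, with a uniformly close jet, when $f$ is perturbed slightly in $C^0$ near the skeleton. The braids are unchanged. Eqn. (2) then gives $\liminf h(f_i)\ge h(f)$. ∎

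## 7. Concluding remarks

*Zero entropy.* By Theorem 3 and Lemma 6, $h(f)=0$ exactly when the temporal braid of every flat skeleton has only finite-order components.

*Fully nonlinear equations.* Like the results on time-periodic solutions in [GV], ours are proved for semilinear equations. We have not treated fully nonlinear equations.

*Incommensurable periods.* Our strands share a lattice of periods. Periodic orbits of an autonomous equation can have incommensurable periods, and Theorem 1 does not cover skeleta of that kind.

## Appendix A. Estimates: bounded solutions

Let $u\in\mathcal E$. Interior estimates bound all derivatives of $u$. Suitable integer translates of $u$ therefore converge to a solution that attains the value $\sup u$. At such a point $f(t,x,\sup u,0)\ge0$, so $\sup u<R_0$ by (f3). Similarly $\inf u>-R_0$.

Put $M=\sup|u_x|$. Duhamel's formula over a time interval of length $s$ gives

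$$M\le CR_0s^{-1/2}+Cs^{1/2}(1+M^\gamma).$$

Optimizing in $s$ yields $M^2\le C(1+M^\gamma)$. So $M$ is bounded in terms of $R_0$ and the constants of (f2) on $|u|\le R_0$. Interior estimates now show that $\mathcal E$ is compact in $C^\infty_{\rm loc}$.

Let $0\le\chi(u,p)\le1$ be a smooth cutoff with compact support. The function $\chi f-(1-\chi)u$ satisfies (f3) with the same $R_0$, and (f2) with constants independent of $\chi$. If $\chi=1$ on a large enough box, replacing $f$ by this function leaves $\mathcal E$ unchanged. Thus we may assume that $f+u$ has compact support in $(u,p)$.

The period map is then a smooth map of $H^2(S^1)$ with compact derivative [He]. It and its derivative are injective by backward uniqueness.

## Appendix B. Estimates: Floquet bundles

We prove Proposition 15. The combination of a change of variables with a cone condition follows the approach of [KZ].

*Part (a).* Let $\bar b(t)$ be the spatial mean of $b$, and let $B$ be the primitive in $x$ of $b-\bar b$ with mean zero. Then $\omega=e^{B/2}w$ solves

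$$\omega_t=\omega_{xx}+\bar b(t)\omega_x+V\omega,$$

where $|B|,|V|\le V_0$ uniformly in $u,u'\in\mathcal A$. Put $\nu_n=4\pi^2n^2$. Choose $N$ with $\nu_{N+1}-\nu_N>4V_0$, and put $\kappa=\nu_N+2V_0$.

Let $\ell(t)$ and $r(t)$ be the norms of the parts of $\omega$ with Fourier modes $|n|\le N$ and $|n|>N$. Then

$$\tfrac12(\ell^2)'\ge-\nu_N\ell^2-V_0\ell(\ell+r),\qquad\tfrac12(r^2)'\le-\nu_{N+1}r^2+V_0r(\ell+r).$$

Where $r=\ell>0$, we have $(r^2-\ell^2)'<0$. So the cone $r\le\ell$ is forward invariant.

If $r>\ell$ at some time, then $r>\ell$ at all earlier times. In that case $r$ grows backward at rate at least $\nu_{N+1}-2V_0>\kappa$. So tame solutions always lie in the cone.

In the cone we have $\ell'\ge-\kappa\ell$. Together with $\|\omega\|'\le V_0\|\omega\|$, this proves the two-sided estimate. Compactness follows from interior estimates. The cone condition also shows that $\dim W(u)\le2N+1$.

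*Part (c).* Let $\mathcal W_k(u)$ be the set of elements of $W(u)$ that have exactly $2k$ zeros, all simple, at every time. By (a) and Lemma 5(b), the normalized elements of these sets form a compact set as $u$ ranges over $\mathcal A$.

Take $w\in\mathcal W_k(u)$ and $w'\in\mathcal W_l(u)$ with $k<l$, and put $\varrho(n)=\|w'(n)\|/\|w(n)\|$. By compactness there is $\delta>0$ such that $Z((w+w')(n))$ equals $2k$ if $\varrho(n)\le\delta$, and equals $2l$ if $\varrho(n)\ge1/\delta$. Apply this to multiples of $w'$. Since $Z$ cannot increase, we get $\varrho(n')\le\delta^{-2}\varrho(n)$ for $n'\ge n$.

It suffices to find $n_0$ such that $\varrho(n_0)\le\varrho(0)/2$ for all such pairs. If there were no such $n_0$, a limit would give a pair for which $\varrho$ is bounded above and away from zero on $\mathbb N$. Translate this pair by a sequence of integers tending to $+\infty$, normalize, and pass to nonzero limits $\bar w$ and $\bar w'$.

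For each real $s$, the function $w+sw'$ has no multiple zeros at late times. By Lemma 5(b), the nonzero function $\bar w+s\bar w'$ has none at all. Its zero number is therefore independent of $s$. But this number is $2k$ for $s=0$ and $2l$ for large $s$, a contradiction. This proves (c) for the sets $\mathcal W_k$.

*Part (b).* Let $1\le k\le N$. Consider the solutions of $L_{u,u}$ for which $\omega(-n)$ is a trigonometric polynomial of degree at most $k$, and $\omega(n)$ is orthogonal to all trigonometric polynomials of degree less than $k$. They form a space of dimension at least 2. They start in the cone, so they satisfy the estimate of (a) for $t,s\ge-n$.

A nonzero element of this space has at most $2k$ zeros at time $-n$. By the Sturm–Hurwitz theorem it has at least $2k$ zeros at time $n$. So it has exactly $2k$ zeros, all simple, in between.

Choose two solutions in this space that are orthonormal at time 0, and let $n\to\infty$. By Lemma 5(b), a subsequence gives a plane $E_k(u)\subset\mathcal W_k(u)\cup\{0\}$. For $k=0$ the same argument gives a line.

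Consider a sum of elements of the $E_k(u)$, not all zero. By (c), the lowest index present determines its zero number as $t\to+\infty$, and the highest index determines it as $t\to-\infty$. In particular the sum is nonzero. So the $E_k(u)$ are independent, and by the dimension bound they span $W(u)$.

The same observation shows that an element of $W(u)$ with constant zero number lies in a single $E_k(u)$. Thus $\mathcal W_k(u)=E_k(u)\setminus\{0\}$. Compactness and constant dimension give continuity in $u$. ∎
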